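\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\hmeas}{\mathcal{H}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\ldim}[1]{\underline{d}_{\mu}(#1)}
\newcommand{\udim}[1]{\overline{d}_{\mu}(#1)}
\newcommand{\cball}[2]{\overline{B}(#1, #2)}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\udimh}{\overline{dim}_H}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\E}{\mathbf{E}}

\title[Dimension of random limsup sets by second moments]
{Hausdorff dimension of random limsup sets by a second moment estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
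We give a short proof that the limsup set of balls in $\mathbf{R}^d$ with
radii $n^{-\alpha}$ and independent centres of law $\mu$ almost surely has
Hausdorff dimension $1/\alpha$, provided that $1/\alpha$ is at most the
upper Hausdorff dimension of $\mu$. This is the main theorem of Ekstr\"om
and Persson, in the sharp form due to J\"arvenp\"a\"a, J\"arvenp\"a\"a,
Myllyoja and Stenflo. The proof is a single second moment estimate, in
which every point uses its own sequence of scales. The same estimate gives
the lower bound of J\"arvenp\"a\"a, Myllyoja and Seuret for general
$\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let arcs of lengths $l_1, l_2, \ldots$ be placed independently and
uniformly on a circle, and consider the points that belong to infinitely
many of them. The problem of deciding when these points make up the whole
circle was posed by A.~Dvoretzky \cite{Dvoretzky} and solved by L.~Shepp
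\cite{Shepp}. For summable lengths they form a null set, and one asks
instead for its Hausdorff dimension. The answer is $1/\alpha$ when
$l_n = n^{-\alpha}$ and $\alpha > 1$, as shown by A.-H.~Fan and J.~Wu
\cite{FanWu}, and general lengths were treated by A.~Durand \cite{Durand}.
A short proof for uniformly distributed balls in a cube, based on the
product structure of Lebesgue measure, was given by F.~Ekstr\"om
\cite{Ekstrom}.

When the centres follow a singular law $\mu$, the local behaviour of $\mu$
comes into play. S.~Seuret \cite{Seuret} found the dimension for Gibbs
measures. F.~Ekstr\"om and T.~Persson \cite{EP} allowed any probability
measure on $\rea^d$, with radii $n^{-\alpha}$. Their main theorem says
that if $1/\alpha$ is less than the upper Hausdorff dimension of $\mu$,
then the limsup set has dimension at least $1/\alpha - \delta$, where
$\delta \geq 0$ measures the gap between the upper and lower local
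dimensions of $\mu$. They control the clustering of the centres in all
balls at once, select well separated subfamilies, arrange these in a tree
and estimate the energy of a measure on the resulting Cantor set.

E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, M.~Myllyoja and \"O.~Stenflo
\cite{JJMS} removed the term $\delta$. They construct random continuous
densities carried by the balls, prove almost sure weak convergence and
asymptotic energy bounds for them, and then apply a capacity lemma for
limsup sets from \cite{EJJ}. A third proof is contained in the work of
E.~J\"arvenp\"a\"a, M.~Myllyoja and S.~Seuret \cite{JMS}, who showed that
a formula conjectured in \cite{EP} is a lower bound for every $\alpha$,
although not always the true value. Their method is to characterise the
compact sets that the limsup set hits, using the fixed points of certain
operators on compact sets, which are reached by transfinite iteration.

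In this paper we prove all three lower bounds by one direct computation.
The statements are thus known, and the contribution is the proof. We count
the centres near a point $x$ at a sparse sequence of scales, divide each
count by its mean, and multiply. The scales depend on $x$, and are among
those at which $\mu$ is heavy around $x$. There is no need to coordinate
the choices made at different points, since different scales use
independent centres. The correlation of the products at $x$ and $y$ is
then at most a power of $|x - y|$, and the Cauchy--Schwarz inequality turns
this into a dimension bound. No selection of balls, concentration
inequality, density theorem, limit of measures or hitting criterion is
needed.

Taking second moments of products of independent factors of mean one is a
classical method, which in covering problems goes back to P.~Billard
\cite{Billard} and J.-P.~Kahane \cite{Kahane}. Our computation is modelled
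on the one for percolation on trees, see J.~Hawkes \cite{Hawkes} and
R.~Lyons \cite{Lyons}. H.~Koivusalo, L.~Liao and T.~Persson \cite{KLP}
estimated moments and energies of similar products, for Lebesgue measure
and a fixed sequence of scales, in their study of uniform coverings. The
idea of letting the useful scales vary with the location appears in
\cite{JJMS}, where it enters through weighted sums. What is added here is
the use of such scales in a product, together with the greedy choice in
Lemma~\ref{lem:scales}.

\section{Results}

Throughout, $\mu$ is a Borel probability measure on $\rea^d$, the number
$\alpha$ is positive, and $\omega_1, \omega_2, \ldots$ are independent
random points with law $\mu$. We study the set
\[
  E_\alpha = \bigcap_{j = 1}^\infty \bigcup_{n = j}^\infty
  \cball{\omega_n}{n^{-\alpha}}.
\]
It is unchanged if finitely many centres are moved, so by the zero-one law
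$\dimh E_\alpha$ has an almost sure value, which is denoted by
$f_\mu(\alpha)$ (see \cite[Lemma~3.1]{JJKLSX} for measurability). Write
\[
  \ldim{x} = \liminf_{r \to 0} \frac{\log \mu(\cball{x}{r})}{\log r}
  \qquad\text{and}\qquad
  \udimh \mu = \esssup_{x \sim \mu} \ldim{x}
\]
for the \emph{lower local dimension} and the \emph{upper Hausdorff
dimension} of $\mu$. The \emph{upper local dimension} $\udim{x}$ is the
corresponding upper limit.

\begin{theorem} \label{thm:main}
If\/ $1/\alpha \leq \udimh \mu$, then $f_\mu(\alpha) = 1/\alpha$.
\end{theorem}

For compactly supported $\mu$ this is \cite[Theorem~2.3]{JJMS}. It contains
the main theorem of \cite{EP}, which asserts for $1/\alpha < \udimh \mu$
that
\[
  f_\mu(\alpha) \geq \frac{1}{\alpha} - \delta,
  \qquad\text{where}\qquad
  \delta = \essinf_{\substack{x \sim \mu \\ \ldim{x} > 1/\alpha}}
  \big(\udim{x} - \ldim{x}\big) \geq 0.
\]

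In Section~\ref{sec:main} we obtain Theorem~\ref{thm:main} by applying the
next proposition to a restriction of $\mu$. The proposition is proved in
Section~\ref{sec:prop}, using three lemmas from Sections~\ref{sec:energy}
and~\ref{sec:weights}.

\begin{proposition} \label{pro:main}
Let $t$ and $\gamma$ be positive. Suppose that there is a Borel probability
measure $\nu$ on $\rea^d$ such that $\ldim{x} < 1/\alpha + \gamma$ for
$\nu$-a.e.~$x$, and
\[
  \iint |x - y|^{-(t + \gamma)} \intd\nu(x) \intd\nu(y) < \infty.
\]
Then $f_\mu(\alpha) \geq t$.
\end{proposition}

Another choice of $\nu$ gives the lower bound of \cite{JMS}. Let
\[
  F_\mu(s) = \dimh \{x ; \, \ldim{x} \leq s\}.
\]

\begin{corollary} \label{cor:spectrum}
For all $\alpha > 0$,
\[
  f_\mu(\alpha) \geq
  \frac{1}{\alpha} + \sup_{s \geq 1/\alpha} \big(F_\mu(s) - s\big).
\]
\end{corollary}

The right side is the value at $1/\alpha$ of the increasing $1$-Lipschitz
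hull of $F_\mu$, denoted by $\bar F_\mu(1/\alpha)$ in \cite{EP}. The
corollary is proved in Section~\ref{sec:cor}.

\subsection{Notation and standard facts} \label{ssec:facts}

Measures are Borel measures, and $|A|$ is the diameter of $A$. The
\emph{$t$-energy} of a finite measure $\theta$ on $\rea^d$ is
\[
  I_t(\theta) = \iint |x - y|^{-t} \intd\theta(x) \intd\theta(y),
\]
and we put $Q_t(\theta) = \theta(\rea^d)^2 / I_t(\theta)$, interpreted as
$0$ if $\theta = 0$ or $I_t(\theta) = \infty$. If $\theta$ is concentrated
on a set of diameter at most $1$, then $Q_t(\theta) \leq 1$.

The functions $x \mapsto \mu(\cball{x}{r})$ and $x \mapsto \ldim{x}$ are
Borel. For $s > 0$, the ratio $\mu(\cball{x}{r}) / r^s$ is a bounded
function of $r > 0$ if $\ldim{x} > s$, and is unbounded as $r \to 0$ if
$\ldim{x} < s$. Also, $\udimh \mu \leq d$. Indeed, let $s > d$ and let $A$
be a bounded set on which the ratio is uniformly bounded. Covering $A$ by
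$O(r^{-d})$ balls of radius $r$ centred in $A$ shows that $A$ is
$\mu$-null, and $\{x ; \, \ldim{x} > s\}$ is a countable union of such
sets.

\section{A lemma about energy and null sets} \label{sec:energy}

The following form of the usual energy method saves us from passing to a
limit measure.

\begin{lemma} \label{lem:energy}
Let $t > 0$, and let $K_1 \supset K_2 \supset \cdots$ be compact sets such
that $\hmeas^t(\bigcap_j K_j) = 0$. If $\theta_j$ is a finite measure
concentrated on $K_j$ for each $j$, then $Q_t(\theta_j) \to 0$.
\end{lemma}

\begin{proof}
Given $\varepsilon > 0$, cover $\bigcap_j K_j$ by non-empty open sets $U_i$
with $\sum_i |U_i|^t < \varepsilon$. By compactness these sets cover $K_j$
for all large $j$, and so do the disjoint sets
$V_i = U_i \setminus \bigcup_{l < i} U_l$. For such $j$, the
Cauchy--Schwarz inequality gives
\[
  \theta_j(\rea^d)^2 = \Big(\sum_i \theta_j(V_i)\Big)^2
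  \leq \Big(\sum_i |U_i|^t\Big)
       \Big(\sum_i \frac{\theta_j(V_i)^2}{|U_i|^t}\Big)
  \leq \varepsilon I_t(\theta_j),
\]
since $|x - y| \leq |U_i|$ on $V_i \times V_i$.
\end{proof}

\section{Random weights} \label{sec:weights}

For $k = 1, 2, \ldots$, let $r_k = 2^{-\alpha(k + 1)}$ and
\begin{align*}
  N_k(x) &= \#\{n ; \, 2^k \leq n < 2^{k + 1} \text{ and }
            |\omega_n - x| \leq r_k\}, \\
  m_k(x) &= \E N_k(x) = 2^k \mu(\cball{x}{r_k}).
\end{align*}
The random functions $N_1, N_2, \ldots$ are independent, since they involve
disjoint blocks of centres. Fix $\gamma > 0$ and let
\[
  G = \{x ; \, \ldim{x} < 1/\alpha + \gamma\}.
\]
We first attach a deterministic sequence of scales to each point of $G$.

\begin{lemma} \label{lem:scales}
The functions $m_k$ are positive on $G$, and there are integer-valued Borel
functions $1 \leq k_1 < k_2 < \cdots$ on $G$ such that
\begin{equation} \label{eq:scales}
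  \prod_{i = 1}^j \Big(1 + \frac{1}{m_{k_i(x)}(x)}\Big)
  \leq \big(2 r_{k_j(x)}\big)^{-\gamma}
\end{equation}
for all $x \in G$ and $j \geq 1$.
\end{lemma}

\begin{proof}
Let $x \in G$. Then $\mu(\cball{x}{r}) / r^{1/\alpha + \gamma}$ is
unbounded as $r \to 0$. Since $r_k / r_{k + 1}$ is constant, it is also
unbounded along the sequence $(r_k)$, where it equals
$2 m_k(x) / r_k^\gamma$. In particular every ball centred at $x$ has
positive measure, so that $m_k(x) > 0$ for all $k$, and
\[
  \liminf_{k \to \infty} \, r_k^\gamma \Big(1 + \frac{1}{m_k(x)}\Big) = 0.
\]
Hence, whatever the first $j - 1$ factors in \eqref{eq:scales} are, the
inequality holds for infinitely many choices of $k_j(x)$. Starting from
$k_0(x) = 0$, let $k_j(x)$ be the least such choice that exceeds
$k_{j - 1}(x)$. By induction, each $k_j$ is Borel.
\end{proof}

For $x \in G$, let $S_j(x) = \{k_1(x), \ldots, k_j(x)\}$ and define the
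weight
\[
  Z_j(x) = \prod_{k \in S_j(x)} \frac{N_k(x)}{m_k(x)}.
\]
It is jointly Borel in $x$ and the centres.

\begin{lemma} \label{lem:moments}
If $x, y \in G$ and $j \geq 1$, then
\[
  \E Z_j(x) = 1
  \qquad\text{and}\qquad
  \E\big(Z_j(x) Z_j(y)\big) \leq \max\big(1, \, |x - y|^{-\gamma}\big).
\]
\end{lemma}

\begin{proof}
The factors of $Z_j(x)$ are independent and have mean $1$, which gives the
first claim. For the second, expand $N_k(x) N_k(y)$ as a sum over pairs of
indices. Separating distinct indices from equal ones,
\[
  \E\big(N_k(x) N_k(y)\big) \leq
  m_k(x) m_k(y) + 2^k \mu\big(\cball{x}{r_k} \cap \cball{y}{r_k}\big).
\]
The last term is at most $m_k(y)$, and it vanishes if $|x - y| > 2 r_k$.
By independence, a scale that belongs to only one of $S_j(x)$ and $S_j(y)$
contributes a factor $1$ to $\E(Z_j(x) Z_j(y))$. Thus
\begin{align*}
  \E\big(Z_j(x) Z_j(y)\big)
  &= \prod_{k \in S_j(x) \cap S_j(y)}
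     \frac{\E\big(N_k(x) N_k(y)\big)}{m_k(x) m_k(y)} \\
  &\leq \prod_{\substack{k \in S_j(x) \\ 2 r_k \geq |x - y|}}
     \Big(1 + \frac{1}{m_k(x)}\Big).
\end{align*}
If the last product is empty, it equals $1$. Otherwise, since $(r_k)$
decreases, it runs over $k_1(x), \ldots, k_l(x)$ for some $l \leq j$, and
by \eqref{eq:scales} it is at most
$(2 r_{k_l(x)})^{-\gamma} \leq |x - y|^{-\gamma}$.
\end{proof}

\section{Proof of Proposition~\ref{pro:main}} \label{sec:prop}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
By assumption $\nu(G) = 1$. Choose integers $b_j$ so large that
$\nu\{x \in G ; \, k_j(x) > b_j\} \leq 2^{-j - 1}$. The set of points in
$G$ where $k_j \leq b_j$ for all $j \geq 1$ has $\nu$-measure at least
$1/2$, so it has a compact subset $K$ with $\nu(K) > 0$ and $|K| \leq 1$.
After replacing $\nu$ by its normalised restriction to $K$, which still has
finite $(t + \gamma)$-energy, we may assume that $\nu(K) = 1$.

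Define random measures by $\mathrm{d}\theta_j = Z_j \intd\nu$. By
Lemma~\ref{lem:moments} and Fubini's theorem,
\[
  \E \theta_j(K) = 1
  \qquad\text{and}\qquad
  \E I_t(\theta_j) \leq I_{t + \gamma}(\nu) < \infty.
\]
In particular, almost surely every $\theta_j$ has finite mass and finite
energy, and then $\theta_j(K)^2 = Q_t(\theta_j) I_t(\theta_j)$. The
Cauchy--Schwarz inequality now shows that for every $j$,
\begin{equation} \label{eq:lower}
  1 = \big(\E \theta_j(K)\big)^2
  \leq \E Q_t(\theta_j) \cdot \E I_t(\theta_j)
  \leq I_{t + \gamma}(\nu) \E Q_t(\theta_j).
\end{equation}

The measure $\theta_j$ is concentrated on the closure $K_j$ of
$\{x \in K ; \, Z_j(x) > 0\}$. These compact sets decrease, since $Z_j$ is
a factor of $Z_{j + 1}$. If $x \in K$ and $Z_j(x) > 0$, then $N_k(x) > 0$
for $k = k_j(x)$, and $j \leq k \leq b_j$. As $r_k < n^{-\alpha}$ for
$n < 2^{k + 1}$, and a finite union of closed balls is closed, it follows
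that
\[
  K_j \subset \bigcup_{2^j \leq n < 2^{b_j + 1}}
  \cball{\omega_n}{n^{-\alpha}}.
\]
Hence $\bigcap_j K_j \subset E_\alpha$.

Suppose that $f_\mu(\alpha) < t$. Then almost surely
$\hmeas^t(E_\alpha) = 0$, and so $Q_t(\theta_j) \to 0$ by
Lemma~\ref{lem:energy}. Since $Q_t(\theta_j) \leq 1$, bounded convergence
gives $\E Q_t(\theta_j) \to 0$, which contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every tail of the sequence of balls covers $E_\alpha$, and
$\sum_n n^{-\alpha s}$ converges for $s > 1/\alpha$. Therefore
$f_\mu(\alpha) \leq 1/\alpha$.

For the lower bound, let $0 < t < 1/\alpha$ and $D = \udimh \mu$. Since
$1/\alpha \leq D \leq d$, there is a positive $\gamma$ such that
\[
  t + \gamma < D < 1/\alpha + \gamma.
\]
By the second inequality, $\ldim{x} < 1/\alpha + \gamma$ for
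$\mu$-a.e.~$x$. By the first, there is an $s > t + \gamma$ such that
$\ldim{x} > s$ on a set of positive measure. Hence there are a constant $c$
and a Borel set $A$ with $\mu(A) > 0$, such that
$\mu(\cball{x}{r}) \leq c r^s$ for all $x \in A$ and $r > 0$. For $x \in A$
we have $\mu(\{x\}) = 0$, and summing over dyadic annuli gives
\[
  \int |x - y|^{-(t + \gamma)} \intd\mu(y)
  \leq 1 + c \sum_{l = 0}^\infty 2^{(l + 1)(t + \gamma)} 2^{-ls} < \infty.
\]
The bound does not depend on $x$, so $\nu = \mu|_A / \mu(A)$ has finite
$(t + \gamma)$-energy. Proposition~\ref{pro:main} yields
$f_\mu(\alpha) \geq t$, and it remains to let $t$ increase to $1/\alpha$.
\end{proof}

\section{Proof of Corollary~\ref{cor:spectrum}} \label{sec:cor}

Here, and only here, we use Frostman's lemma, in the following form: if
$A \subset \rea^d$ is a Borel set and $0 < u < \dimh A$, then some
probability measure concentrated on $A$ has finite $u$-energy
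\cite[Theorems~8.8 and~8.9]{Mattila}.

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
Fix $s \geq 1/\alpha$. It is enough to show that $f_\mu(\alpha) \geq t$
whenever $0 < t < 1/\alpha + F_\mu(s) - s$. For such $t$, choose $\gamma$
with
\[
  s - 1/\alpha < \gamma < F_\mu(s) - t.
\]
Then $\gamma > 0$, and Frostman's lemma provides a probability measure
$\nu$ of finite $(t + \gamma)$-energy concentrated on
$\{x ; \, \ldim{x} \leq s\}$. Since $s < 1/\alpha + \gamma$,
Proposition~\ref{pro:main} applies.
\end{proof}

\end{document}
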